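\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Quantum Expanders and Packing in a Coset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pisier's theorem that $U(N)^n$ contains
$\exp(\beta nN^2)$ pairwise separated quantum expanders, with $\beta$
depending only on the separation. The whole family is chosen inside one
coset of the subgroup of tuples that are constant on blocks. On a typical
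coset, the operator norm that measures separation is bounded, up to a
small error, by the Hilbert--Schmidt norm of a single matrix, and a
Euclidean packing argument finishes the proof. An appendix contains
elementary proofs of the two estimates on random unitary matrices that
are used.
\end{abstract}

\noindent
A quantum expander, in the sense of Hastings \cite{Ha} and of Ben-Aroya
and Ta-Shma \cite{BT}, is an $n$-tuple $u=(u_k)$ of $N\times N$ unitary
matrices for which the map $\xi\mapsto n^{-1}\sum u_k\xi u_k^*$ shrinks
the Hilbert--Schmidt norm of traceless matrices by a fixed factor. Two
tuples $u,v$ are separated if $\xi\mapsto n^{-1}\sum u_k\xi v_k^*$ does
this to all matrices. A separated family has at most $\exp(\beta' nN^2)$
members, by a volume argument going back to Wassermann \cite{Was} and to
de la Harpe, Robertson and Valette \cite{HRV}.

The main theorem of Pisier's paper \cite{P} says that this order of growth
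is attained by families of quantum expanders, for all large $n$ and every
$N\ge1$. It is applied in \cite{P,Pbm} to operator spaces and in
\cite{Pgr} to the growth of group representations.

The only earlier proof known to us is the one in \cite{P}. It has three
steps. A set of large Haar measure is shown to have a large Euclidean
covering number. Nets in $U(N)$ then transfer this estimate to the
distance between the orbits $\{(au_kb)\mid a,b\in U(N)\}$. Finally, two
expanders with distant orbits are shown to be separated
\cite[Lemma 1.11]{P}. This last step, the most delicate, uses polar
decompositions, a Cauchy--Schwarz factorization and a spectral truncation.

In \S\ref{s1} we prove the same theorem without the second and third
steps. Cut $\{1,\dots,n\}$ into blocks of bounded length, and suppose that
$u_k=g_kv_k$, where $g_k$ is constant on each block. Then
\[
 \sum\nolimits_k u_k\xi v_k^*=\sum\nolimits_k g_k\,(v_k\xi v_k^*).
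\]
If the blocks of $v$ are themselves expanders, the average of
$v_k\xi v_k^*$ over a block is nearly the scalar $N^{-1}\tr\xi$. So $u$
and $v$ are separated as soon as the one matrix $n^{-1}\sum g_k$ is small
in normalized Hilbert--Schmidt norm. Taking $g$ constant on blocks divides
the number of parameters only by a constant, which leaves room for
$\exp(\beta nN^2)$ points.

What we add is this use of blocks. The counting by a maximal set is
classical and also appears in \cite{P}. Replacing an expander by the exact
average plus a small error is familiar from the zig-zag product
\cite{RVW}; see \cite{BST} for the quantum version.

Like the original proof, ours needs to know that random unitaries expand,
uniformly in $N$. This is Pisier's variant \cite[Appendix]{P} of a theorem
of Hastings \cite{Ha}. We prove it in \S\ref{app}, keeping Pisier's
comparison with Gaussian matrices, but replacing the decoupling,
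concentration and limit theorems used there by a direct moment
computation. No result of \cite{P} or \cite{Ha} is assumed.

\section{Separated Quantum Expanders}\label{s1}

Let $M_N$ be the algebra of complex $N\times N$ matrices, with normalized
trace $\tau=N^{-1}\tr$. Let $H$ be $M_N$ with the Hilbert norm
$\|\xi\|_H=\tau(\xi^*\xi)^{1/2}$, and let $H_0\subset H$ be the subspace
of traceless matrices. The orthogonal projection of $H$ onto $\CC I$ is
$P\xi=\tau(\xi)I$. For $x,y\in M_N$ we regard $x\otimes\bar y$ as the
operator $\xi\mapsto x\xi y^*$ on $H$. A norm without subscript is an
operator norm, and $\PP$ is the Haar probability on $U(N)^n$.

If $x$ is unitary, then $x\otimes\bar x$ fixes $I$ and preserves $H_0$.
Thus $x\otimes\bar x-P$ vanishes on $\CC I$ and agrees with
$x\otimes\bar x$ on $H_0$.

\begin{dfn}
The set $S_\vp=S_\vp(n,N)$ consists of the $u\in U(N)^n$ for which the
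restriction of $\sum u_k\otimes\bar u_k$ to $H_0$ has norm at most
$\vp n$, that is,
\[
 \Big\|\sum\nolimits_1^n(u_k\otimes\bar u_k-P)\Big\|\le\vp n .
\]
A set $T\subset U(N)^n$ is \emph{$\delta$-separated} if all distinct
$u,v\in T$ satisfy
\[
 \Big\|\sum\nolimits_1^n u_k\otimes\bar v_k\Big\|\le(1-\delta)n .
\]
\end{dfn}

Here is the statement to be proved.

\begin{thm}[{Pisier \cite[Theorem 1.3]{P}}]\label{main}
Given $0<\delta<1$, one can find $\beta_\delta>0$ with the following
property. If $0<\vp<1$, $n\ge n_0(\vp,\delta)$ and $N\ge1$, then
$S_\vp(n,N)$ contains a $\delta$-separated set $T$ with
\[
 |T|\ge\exp(\beta_\delta nN^2).
\]
\end{thm}

\begin{rem}
The proof gives $\beta_\delta\ge c(1-\delta)^4$ and
$n_0\le c'(\vp^{-2}+(1-\delta)^{-4})$, with absolute constants $c,c'>0$.
The parameters chosen in \cite{P} give $\beta_\delta$ of order
$(1-\delta)^6$.
\end{rem}

The probabilistic input is collected in the first lemma, which is proved
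in \S\ref{app}.

\begin{lem}\label{rand}
Let $m,N\ge1$, and let $U_1,\dots,U_m$ be independent and Haar distributed
in $U(N)$. Then, for an absolute constant $C$,
\begin{equation}\label{gap}
 \E\Big\|\sum\nolimits_1^m(U_j\otimes\bar U_j-P)\Big\|\le C\sqrt m .
\end{equation}
Moreover, if $a_1,\dots,a_m,t>0$ and $\sigma^2=\sum a_j^2$, then
\begin{equation}\label{tail}
 \PP\Big\{\Big\|\sum\nolimits_1^m a_jU_j\Big\|_H>t\Big\}
 \le 2^{N^2}\exp\Big(-\frac{t^2N^2}{4\sigma^2}\Big).
\end{equation}
\end{lem}

Given a partition of $\{1,\dots,n\}$ into blocks $B_1,\dots,B_m$, we
measure how well the blocks of $v\in U(N)^n$ expand, on average, by
\[
 F(v)=\frac1n\sum_{j=1}^m
 \Big\|\sum_{k\in B_j}(v_k\otimes\bar v_k-P)\Big\| .
\]
The next inequality is the key to the argument.

\begin{lem}\label{key}
Let $u,v\in U(N)^n$, and assume that $k\mapsto u_kv_k^*$ is constant on
each block. Then
\[
 \Big\|\frac1n\sum\nolimits_1^n u_k\otimes\bar v_k\Big\|
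 \le\Big\|\frac1n\sum\nolimits_1^n u_kv_k^*\Big\|_H+F(v).
\]
\end{lem}

\begin{proof}
Let $x_j\in U(N)$ be the value of $u_kv_k^*$ on $B_j$, and let
$x=\sum_1^n u_kv_k^*$. Then
\[
 \sum_{k=1}^n u_k\otimes\bar v_k
 =(x\otimes I)P
 +\sum_{j=1}^m(x_j\otimes I)\sum_{k\in B_j}(v_k\otimes\bar v_k-P).
\]
The first term on the right is the map $\xi\mapsto\tau(\xi)x$, of norm
$\|x\|_H$. The second has norm at most $nF(v)$.
\end{proof}

We can now pack any set of large measure.

\begin{lem}\label{pack}
Let $0<\delta<1$ and $0<\alpha\le1$, and put
\[
 t=\frac{1-\delta}2,\qquad
 d=\Big\lceil\Big(\frac{2C}{\alpha t}\Big)^2\Big\rceil,\qquad
 \beta=\frac{t^2}{16d}.
\]
If $n\ge\beta^{-1}\log(4/\alpha)$ and $N\ge1$, then every Borel set
$\Omega\subset U(N)^n$ with $\PP(\Omega)\ge\alpha$ contains a
$\delta$-separated set with at least $\exp(\beta nN^2)$ elements.
\end{lem}

\begin{proof}
Since $n\ge d$, we can partition $\{1,\dots,n\}$ into blocks
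$B_1,\dots,B_m$ with $d\le|B_j|\le2d$. By \eqref{gap},
\[
 \E F\le\frac Cn\sum\nolimits_j|B_j|^{1/2}\le\frac C{\sqrt d}
 \le\frac{\alpha t}2 .
\]
By Markov's inequality, $\Omega'=\Omega\cap\{F\le t\}$ has measure at
least $\alpha/2$.

Let $G\simeq U(N)^m$ be the subgroup of $U(N)^n$ formed by the tuples that
are constant on each block, and let $\mu$ be its Haar probability. By
Fubini's theorem and the invariance of $\PP$,
\[
 \int\mu\{g\in G\mid gw\in\Omega'\}\,d\PP(w)=\PP(\Omega').
\]
So we can fix $w\in U(N)^n$ such that $A=\{g\in G\mid gw\in\Omega'\}$
satisfies $\mu(A)\ge\alpha/2$.

For $g,h\in G$ put $\rho(g,h)=\|n^{-1}\sum_1^n g_kh_k^*\|_H$. Let $\Gamma$
be a maximal subset of $A$ such that $\rho(g,h)\le t$ for all distinct
$g,h\in\Gamma$. The function $\rho$ is continuous and symmetric, and
$\rho(h,h)=1>t$. Hence $\Gamma$ is finite, by compactness, and the sets
$\{g\mid\rho(g,h)>t\}$, $h\in\Gamma$, cover $A$, by maximality.

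For fixed $h$ and $\mu$-distributed $g$, the matrix $n^{-1}\sum g_kh_k^*$
has the law of $\sum a_jU_j$ with $a_j=|B_j|/n$. Here
$\sum a_j^2\le2d/n$, so by \eqref{tail} each set of the cover has measure
at most $2^{N^2}\exp(-2\beta nN^2)$. Therefore
\[
 |\Gamma|\ge\frac\alpha2\,2^{-N^2}e^{2\beta nN^2}
 \ge\Big(\frac\alpha4\Big)^{N^2}e^{2\beta nN^2}\ge e^{\beta nN^2}.
\]

Take $T=\Gamma w\subset\Omega'$. If $u=gw$ and $v=hw$ are distinct points
of $T$, then $u_kv_k^*=g_kh_k^*$ is constant on each block, and
Lemma \ref{key} gives
\[
 \Big\|\frac1n\sum u_k\otimes\bar v_k\Big\|
 \le\rho(g,h)+F(v)\le2t=1-\delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{gap} and Markov's inequality,
\begin{equation}\label{most}
 \PP(S_\vp)\ge1-\frac C{\vp\sqrt n},
\end{equation}
which is at least $1/2$ when $n\ge4C^2/\vp^2$. Apply Lemma \ref{pack} with
$\Omega=S_\vp$ and $\alpha=1/2$. The resulting $\beta$ depends only on
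$\delta$, and neither condition on $n$ involves $N$.
\end{proof}

\begin{rem}
The refinement in \cite[Remark 1.4]{P}, where $T$ must also lie in a
prescribed set $A_N$ with $\PP(A_N)\ge\alpha$, follows in the same way.
Indeed, \eqref{most} gives $\PP(A_N\cap S_\vp)\ge\alpha/2$ for
$n\ge4C^2/(\alpha\vp)^2$, and Lemma \ref{pack} applies to $A_N\cap S_\vp$.
\end{rem}

\section{Appendix}\label{app}

We prove Lemma \ref{rand} by comparing unitary matrices with Gaussian ones
through the polar decomposition, a method of Marcus and Pisier \cite{MP}.
Its use for $U\otimes\bar U$ comes from \cite[Appendix]{P}, and the
evaluation of the constant $\chi$ below by a trace is as in
\cite[Lemma 5.1]{GJN}. Bounding matrix moments through the positivity of
the terms in Wick's formula is an idea found in the work of Haagerup and
Thorbj{\o}rnsen \cite{HT} and in \cite[Theorem 16.6]{Pg}. Here we apply it
to the centered sum itself, so no decoupling is needed.

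A standard complex Gaussian variable $\gamma$ satisfies $\E|\gamma|^2=1$
and $\E e^{|\gamma|^2/2}=2$. Wick's formula states that if
$x_1,y_1,\dots,x_q,y_q$ are chosen, with repetitions allowed, from an
independent family of such variables, then
\[
 \E\prod_{i=1}^q x_i\bar y_i=\sum_\pi\prod_{i=1}^q\E(x_i\bar y_{\pi(i)}),
\]
where $\pi$ runs over the permutations of $\{1,\dots,q\}$. It has the
classical centered form (see \cite{Ja})
\begin{equation}\label{wick}
 \E\prod_{i=1}^q\big(x_i\bar y_i-\E(x_i\bar y_i)\big)
 =\sum_{\pi\in D_q}\prod_{i=1}^q\E(x_i\bar y_{\pi(i)}),
\end{equation}
where $D_q$ is the set of permutations without fixed points. Indeed, when
the left side is expanded, the term of $\pi$ receives the coefficient
$\sum(-1)^{|J|}$, summed over all sets $J$ of fixed points of $\pi$.

Let $Y=N^{-1/2}(\gamma_{ab})_{a,b\le N}$, with independent standard
complex Gaussian $\gamma_{ab}$. Wick's formula with $q=1,2$ gives
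\[
 \E|Y|^2=I,\qquad \E(Y\otimes\bar Y)=P,\qquad \E\,\tau(|Y|^4)=2 .
\]
The law of $Y$ is invariant under left and right multiplication by
unitaries. By left invariance, the factor $U$ in the polar decomposition
$Y=U|Y|$ is Haar distributed and independent of $|Y|$. By right
invariance, the law of $|Y|$ is invariant under unitary conjugation, so
$\E|Y|=bI$ for some $b>0$. H\"older's inequality gives
$1=\E\,\tau(|Y|^2)\le b^{2/3}2^{1/3}$, that is,
\begin{equation}\label{b}
 b^2\ge1/2 .
\end{equation}
We realize the $U_j$ as the unitary factors of independent copies
$Y_1,\dots,Y_m$ of $Y$, and write $\cE$ for the conditional expectation
given $U_1,\dots,U_m$.

\begin{proof}[Proof of \eqref{tail}]
The matrix $\sigma^{-1}\sum a_jY_j$ has the law of $Y$, and its image
under $\cE$ is $b\sigma^{-1}\sum a_jU_j$. By \eqref{b} and Jensen's
inequality,
\[
 \E\exp\Big(\frac{N^2}{4\sigma^2}\Big\|\sum a_jU_j\Big\|_H^2\Big)
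 \le\E\exp\Big(\frac{N^2}2\|Y\|_H^2\Big)
 =\big(\E e^{|\gamma|^2/2}\big)^{N^2}=2^{N^2}.
\]
Markov's inequality now gives \eqref{tail}.
\end{proof}

For \eqref{gap}, we first treat the Gaussian analogue. We write $\Tr$ for
the trace of an operator on $H$.

\begin{lem}\label{gauss}
The operator $Z_m=\sum_1^m(Y_j\otimes\bar Y_j-P)$ satisfies
$\E\|Z_m\|\le C_0\sqrt m$, with $C_0$ an absolute constant.
\end{lem}

\begin{proof}
Write $Y_j(r)$ for the entry of $Y_j$ in position
$r\in\{1,\dots,N\}^2$. In the basis of matrix units, every entry of $Z_m$
or $Z_m^*$ has the form
\[
 z(r,s)=\sum\nolimits_{j=1}^m
 \Big(Y_j(r)\overline{Y_j(s)}-\E\big(Y_j(r)\overline{Y_j(s)}\big)\Big).
\]
Thus, for an integer $p\ge1$, $\Tr(Z_m^*Z_m)^p$ is a sum of products
$\prod_1^{2p}z(r_i,s_i)$, over a list of indices that does not depend on
$m$. Expand such a product over $j_1,\dots,j_{2p}\le m$ and apply
\eqref{wick}. A permutation $\pi$ contributes only when $i\mapsto j_i$ is
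constant on its cycles. So, if $c(\pi)$ is the number of cycles,
\[
 \E\prod_{i=1}^{2p}z(r_i,s_i)
 =N^{-2p}\sum_{\pi\in D_{2p}}m^{c(\pi)}
 \prod_{i=1}^{2p}1_{\{r_i=s_{\pi(i)}\}} .
\]
All terms are nonnegative, and $c(\pi)\le p$ because $\pi$ has no fixed
point. Comparing with the case $m=1$, we obtain
\begin{equation}\label{mom}
 \E\Tr(Z_m^*Z_m)^p\le m^p\,\E\Tr(Z_1^*Z_1)^p
 \le m^pN^2\,\E(1+\|Y\|^2)^{2p}.
\end{equation}

A crude bound on $\|Y\|$ now suffices. By the usual volume argument, the
unit sphere of $\CC^N$ has a $1/4$-net with at most $9^{2N}$ points. We
have $\|Y\|\le2\max|\langle Ye,f\rangle|$, with $e,f$ running over the
net, and each $N^{1/2}\langle Ye,f\rangle$ is a standard complex Gaussian
variable. Hence $\E\exp(N\|Y\|^2/8)\le2\cdot81^{2N}$. Take $p=N$ in
\eqref{mom}, and use $1+s\le16e^{s/16}$ and $2N^2\le2^{2N}$. This gives
\[
 (\E\|Z_m\|)^{2N}\le m^NN^2\,16^{2N}\,\E\exp(N\|Y\|^2/8)
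 \le m^N(2\cdot16\cdot81)^{2N}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{gap}]
The left side is zero if $N=1$, so let $N\ge2$. The operator
$K=\E(|Y|\otimes\overline{|Y|})$ on $H$ commutes with all unitary
conjugations, and $K(I)=\E|Y|^2=I$. Under conjugation, $\CC I$ and $H_0$
are inequivalent irreducible representations of $U(N)$. By Schur's lemma,
$K=P+\chi(1-P)$ for a scalar $\chi$. Taking traces and using \eqref{b},
\[
 1+\chi(N^2-1)=\E(\tr|Y|)^2\ge b^2N^2\ge N^2/2,
\]
so $\chi\ge1/3$. Since $|Y_j|$ is independent of the unitary factors,
\[
 \cE Z_m=\sum\nolimits_1^m\big((U_j\otimes\bar U_j)K-P\big)
 =\chi\sum\nolimits_1^m(U_j\otimes\bar U_j-P).
\]
Jensen's inequality and Lemma \ref{gauss} give \eqref{gap} with $C=3C_0$.
\end{proof}

\end{document}
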